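# Double greedy on random batches: a short proof that unconstrained submodular maximization has constant adaptivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Feldman and Karbasi proved that a non-negative submodular function on $n$ elements can be maximized within a factor $1/2-\varepsilon$ using $\tilde O(1/\varepsilon)$ adaptive rounds and $O_\varepsilon(n)$ value queries. We give a short, elementary proof of a stronger statement. Split the ground set at random into $k$ batches. Accept the first batch, reject the second, and apply the double greedy rule to each remaining batch in parallel. This gives a $(1/2-1/k)$-approximation in $k-2$ rounds with at most $4n$ queries. The errors caused by parallel decisions telescope, and the value gained from the first two batches pays for their sum.

## 1. Introduction

Let $N$ be a set of size $n$. For $f:2^N\to\mathbb R_{\ge0}$, write
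$$\partial_u f(S)=f(S\cup\{u\})-f(S\setminus\{u\}).$$
This quantity depends only on $S\setminus\{u\}$. The function $f$ is *submodular* if $\partial_u f(S)\ge\partial_u f(T)$ for all $u$ and all $S\subseteq T$. Equivalently, $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T$.

We want to maximize such an $f$, given an oracle for its values. An *adaptive round* is a collection of queries that depend only on the algorithm's random choices and on answers from earlier rounds.

### Previous results

Feige, Mirrokni and Vondrák [4] showed that a uniformly random set is a $1/4$-approximation, and that beating $1/2$ by a constant requires exponentially many queries. The double greedy algorithm of Buchbinder, Feldman, Naor and Schwartz [1] attains $1/2$ in $\Theta(n)$ rounds.

Chen, Feldman and Karbasi [2, Theorem 1.1] obtained $1/2-\varepsilon$ in expectation, with $\tilde O(1/\varepsilon)$ rounds and a number of queries linear in $n$. Ene, Nguyễn and Vladu [3] independently obtained this ratio in $\tilde O(1/\varepsilon)$ rounds with a continuous oracle. Li, Liu and Vondrák [5] later showed that one can beat $1/2$ in constantly many rounds on instances where the ratio of a random set is at most $1/2-\Omega(1)$.

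The table lists worst-case bounds for the ratio $1/2-\varepsilon$. Here $F$ is the multilinear extension of $f$: $F(x)$ is the expected value of $f$ on a random set containing each $u$ independently with probability $x_u$.

| Source | Oracle | Rounds | Oracle calls |
|---|---|---|---|
| [2, Theorem A.1] | $f$ | $O(\varepsilon^{-1}\log\varepsilon^{-1})$ | $O(n\varepsilon^{-4}\log^3\varepsilon^{-1})$ |
| [2, Theorem 3.1] | $F$ | $O(\varepsilon^{-1})$ | $O(n\varepsilon^{-2}\log\varepsilon^{-1})$ |
| [3, Theorem 1] | $F,\nabla F$ | $O(\varepsilon^{-1}\log\varepsilon^{-1})$ | $O(\varepsilon^{-1}\log\varepsilon^{-1})$ |
| **Theorem 1 below** | $f$ | $<1/\varepsilon$ | $\le 4n$ |
| **Theorem 2 below** | $\nabla F$ | $<1/\varepsilon$ | $<2/\varepsilon$ |

### What is new

**Theorem 1.** *For every integer $k\ge2$ there is a randomized algorithm that, given a value oracle for a non-negative submodular function $f$, makes at most $4n$ queries in at most $k-2$ adaptive rounds and returns a set $S$ with*
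$$\mathbb E f(S)\ \ge\ \Big(\frac12-\frac1k\Big)\max_{T\subseteq N}f(T).$$

Taking $k=\max\{2,\lceil1/\varepsilon\rceil\}$ gives the main theorem of [2]. This covers both of its oracle models, since $f(T)=F(\mathbf 1_T)$. In the weaker model, with access only to $f$, it removes the logarithm from the number of rounds and all dependence on $\varepsilon$ from the query bound. Section 4 proves the continuous extension from [2, 3] by the same argument.

The main contribution is the simplicity of the proof. The algorithms of [2, 3] keep the error of *each* round small. They search for a step size in every round, and then need a second argument to bound the number of rounds. They also need an estimate of the optimum. With an oracle for $f$ alone, [2] must further estimate expectations by sampling and track the events on which the estimates fail.

We use a fixed step and bound only the *total* error. The proof of Theorem 1 needs no line search, estimate of the optimum, continuous extension or concentration inequality. It rests on two observations that, to my knowledge, are new in this setting:

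1. Exchanging an element between consecutive random batches shows that the expected errors telescope.
2. Accepting one batch and rejecting another, without looking at $f$, gains enough to pay for the whole telescoped sum.

**Borrowed ideas.** The decision rule, inequality (1) and the potential $V_i$ come from [1]. The gap between the marginals at the lower and upper solutions, and the idea of starting slightly away from $(\varnothing,N)$, appear in both [2] and [3]. Inequality (5) is a case of the sampling lemma of [4]. Pan et al. [6] studied double greedy with uncoordinated parallel decisions, with a weaker guarantee. Everything we use is proved below.

## 2. The algorithm

For real $a,b$ with $a+b\ge0$, let
$$r(a,b)=\frac{a^+}{a^++b^+},\qquad\text{where } t^+=\max\{t,0\}\text{ and }r(0,0)=1.$$
The number $r=r(a,b)$ satisfies
$$ra+(1-r)b\ \ge\ 2\max\{rb,\ (1-r)a\}.\tag{1}$$
If $a,b>0$, this is $a^2+b^2\ge2ab$. Otherwise the left side is $\max\{a,b\}\ge0$ and the right side is $0$.

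> **Batched double greedy**
>
> 1. Give each $u\in N$ a uniform label $\ell_u\in\{1,\dots,k\}$ and a uniform threshold $\theta_u\in[0,1)$, all independent. Let $B_i=\{u:\ell_u=i\}$.
> 2. Set $X_2=B_1$ and $Y_2=N\setminus B_2$.
> 3. For $i=3,\dots,k$, decide all $u\in B_i$ in parallel: *accept* $u$ if
> $$\theta_u<r\big(\partial_uf(X_{i-1}),\,-\partial_uf(Y_{i-1})\big),$$
> and *reject* it otherwise. Form $X_i$ by adding the accepted elements to $X_{i-1}$. Form $Y_i$ by deleting the rejected elements from $Y_{i-1}$.
> 4. Return $S=X_k$.

We always have $X_i\subseteq Y_i$, so by submodularity the two arguments of $r$ have a non-negative sum. The undecided elements are $Y_i\setminus X_i=B_{i+1}\cup\dots\cup B_k$. In particular, $X_k=Y_k$.

Each non-empty batch $B_i$ with $i\ge3$ takes one round and $2|B_i|+2\le4|B_i|$ queries. Empty batches take none. This gives the round and query bounds of Theorem 1.

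## 3. Proof of the approximation ratio

Fix an optimal set $O$. For $2\le i\le k$ and $u\in N$, define
$$O_i=(O\cup X_i)\cap Y_i,\qquad V_i=f(X_i)+f(Y_i)+2f(O_i),$$
$$g_i(u)=\partial_uf(X_i)-\partial_uf(Y_i)\ge0,\qquad G_i=\mathbb E\sum_{u\in B_i}g_i(u).$$
We show that $\mathbb EV_i-G_i$ never decreases and starts at no less than $2(1-2/k)f(O)$.

### Step 1. Consecutive batches look alike

For $2\le i<k$, we claim that
$$\mathbb E\sum_{u\in B_{i+1}}g_i(u)=G_i.\tag{2}$$

Fix $u$, all thresholds, and all labels other than $\ell_u$. Compare the run with $\ell_u=i$ to the run with $\ell_u=i+1$. In both runs $u$ is undecided before batch $i$, and decisions within a batch do not depend on one another. Hence every other element of $B_1\cup\dots\cup B_i$ receives the same decision in both runs.

The two runs therefore have the same $X_i\setminus\{u\}$ and $Y_i\setminus\{u\}$, and so the same $g_i(u)$. The two labels are equally likely, so
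$$\mathbb E\big[\mathbf 1[\ell_u=i]\,g_i(u)\big]=\mathbb E\big[\mathbf 1[\ell_u=i+1]\,g_i(u)\big].$$
Summing over $u$ gives (2).

### Step 2. The errors telescope

For $3\le i\le k$, we claim that
$$\mathbb EV_i-G_i\ \ge\ \mathbb EV_{i-1}-G_{i-1}.\tag{3}$$

For $u\in B_i$, put $a_u=\partial_uf(X_{i-1})$ and $b_u=-\partial_uf(Y_{i-1})$. The total drift of these marginals during the round is
$$d_u=g_{i-1}(u)-g_i(u)=\big[a_u-\partial_uf(X_i)\big]+\big[b_u+\partial_uf(Y_i)\big].$$
Both brackets are non-negative by submodularity.

Carry out the round's decisions one at a time, in any order. Let $X,Y$ be the current sets and let $H=(O\cup X)\cap Y$. Throughout, $X\subseteq X_i$, $Y\supseteq Y_i$ and $X_{i-1}\subseteq H\subseteq Y_{i-1}$. Submodularity gives the following bounds.

* **Accepting $u$** changes $f(X)$ by at least $\partial_uf(X_i)\ge a_u-d_u$. If $u\in O$, then $H$ is unchanged. Otherwise $u$ enters $H$, and $f(H)$ changes by at least $-b_u$.
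* **Rejecting $u$** changes $f(Y)$ by at least $-\partial_uf(Y_i)\ge b_u-d_u$. If $u\notin O$, then $H$ is unchanged. Otherwise $u$ leaves $H$, and $f(H)$ changes by at least $-a_u$.

Thus, in every outcome,
$$V_i-V_{i-1}\ge\sum_{u\in B_i}(Z_u-d_u),\qquad
Z_u=\begin{cases}a_u-2b_u\,\mathbf 1[u\notin O]&\text{if $u$ is accepted,}\\ b_u-2a_u\,\mathbf 1[u\in O]&\text{if $u$ is rejected.}\end{cases}$$

Condition on all labels and on the thresholds outside $B_i$. This fixes $a_u$ and $b_u$, and $u$ is accepted with probability $r=r(a_u,b_u)$. The conditional mean of $Z_u$ is at least
$$ra_u+(1-r)b_u-2\max\{rb_u,(1-r)a_u\},$$
which is non-negative by (1). Hence $\mathbb E\sum_{u\in B_i}Z_u\ge0$. By (2), $\mathbb E\sum_{u\in B_i}d_u=G_{i-1}-G_i$. This proves (3).

### Step 3. The first two batches pay for the errors

Build $X_2$ from $\varnothing$, and $Y_2$ from $N$, one element at a time. Submodularity and $f(\varnothing),f(N)\ge0$ give
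$$f(X_2)+f(Y_2)\ \ge\ \sum_{u\in B_1}\partial_uf(X_2)-\sum_{u\in B_2}\partial_uf(Y_2).$$
The quantity $\partial_uf(X_2)$ does not depend on $\ell_u$. So the expectation of the first sum is unchanged if we sum over $B_2$ instead of $B_1$. Therefore
$$\mathbb E\big[f(X_2)+f(Y_2)\big]\ \ge\ G_2.\tag{4}$$

It remains to check that these two batches do little harm to the optimum. Add the disjoint batches to $O$ one after another, or delete them from $O$ one after another. Submodularity gives
$$\sum_{j=1}^k\big[f(O\cup B_j)-f(O)\big]\ge f(N)-f(O),\qquad
\sum_{j=1}^k\big[f(O\setminus B_j)-f(O)\big]\ge f(\varnothing)-f(O).$$
The batches are identically distributed and $f\ge0$. Hence $\mathbb Ef(O\cup B_1)$ and $\mathbb Ef(O\setminus B_2)$ are both at least $(1-1/k)f(O)$.

The sets $O_2=(O\cup B_1)\setminus B_2$ and $O$ have union $O\cup B_1$ and intersection $O\setminus B_2$. So
$$\mathbb Ef(O_2)\ \ge\ \mathbb Ef(O\cup B_1)+\mathbb Ef(O\setminus B_2)-f(O)\ \ge\ (1-2/k)f(O).\tag{5}$$

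### Conclusion

Since $X_k=Y_k=O_k=S$ and $G_k\ge0$,
$$4\,\mathbb Ef(S)\ \ge\ \mathbb EV_k-G_k\ \overset{(3)}{\ge}\ \mathbb EV_2-G_2\ \overset{(4)}{\ge}\ 2\,\mathbb Ef(O_2)\ \overset{(5)}{\ge}\ 2\Big(1-\frac2k\Big)f(O).$$
This proves Theorem 1. ∎

## 4. The continuous extension

This section is not needed for Theorem 1. It recovers the result on box-constrained continuous maximization in [2, Theorem B.1] and [3]. Any box can be rescaled to the unit cube.

A differentiable function $F:[0,1]^n\to\mathbb R_{\ge0}$ is *DR-submodular* if $\nabla F(x)\ge\nabla F(y)$ whenever $x\le y$, with inequalities read coordinatewise. Such a function is concave along non-negative directions. In particular, for $x\le y$,
$$\langle\nabla F(y),y-x\rangle\ \le\ F(y)-F(x)\ \le\ \langle\nabla F(x),y-x\rangle.\tag{6}$$

**Theorem 2.** *For every integer $k\ge2$ there is a deterministic algorithm that, for any such $F$, evaluates $\nabla F$ at two points in each of $k-2$ rounds and returns a point $x$ with $F(x)\ge(1/2-1/k)\max F$.*

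*Proof.* Let $\delta=1/k$, $x_2=\delta\mathbf 1$ and $y_2=(1-\delta)\mathbf 1$. For $i=3,\dots,k$, compute $a=\nabla F(x_{i-1})$ and $b=-\nabla F(y_{i-1})$. Let $r$ be the vector with $r_u=r(a_u,b_u)$, and set
$$x_i=x_{i-1}+\delta r,\qquad y_i=y_{i-1}-\delta(\mathbf 1-r).$$
Then $y_i-x_i=(1-i\delta)\mathbf 1$, and the boxes $[x_i,y_i]$ are nested. Return $x_k=y_k$.

Let $z$ maximize $F$, and put $o_i=x_i+(1-i\delta)z\in[x_i,y_i]$. Define
$$V_i=F(x_i)+F(y_i)+2F(o_i),\qquad G_i=\delta\,\langle\mathbf 1,\nabla F(x_i)-\nabla F(y_i)\rangle\ge0.$$

*One round.* By (6), the change in $F(x)+F(y)$ at step $i$ is at least
$$\delta\langle r,\nabla F(x_i)\rangle-\delta\langle\mathbf 1-r,\nabla F(y_i)\rangle\ \ge\ \delta\sum_u\big[r_ua_u+(1-r_u)b_u\big]-(G_{i-1}-G_i).$$
The inequality uses $\nabla F(x_i)\le a$, $-\nabla F(y_i)\le b$ and $0\le r_u\le1$.

By the mean value theorem, $F(o_i)-F(o_{i-1})=\delta\langle c,r-z\rangle$, where $c$ is the gradient at some point of $[x_{i-1},y_{i-1}]$. Thus $-b\le c\le a$, and
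$$c_u(r_u-z_u)=(1-z_u)r_uc_u-z_u(1-r_u)c_u\ \ge\ -\max\{r_ub_u,(1-r_u)a_u\}.$$
Inequality (1) now gives $V_i-G_i\ge V_{i-1}-G_{i-1}$.

*The start.* By (6) and $F(\mathbf 0),F(\mathbf 1)\ge0$, we have $F(x_2)+F(y_2)\ge G_2$.

Put $w=\delta(\mathbf 1-z)\ge0$, so that $o_2=(1-\delta)z+w$. Since the gradient is non-increasing,
$$F(o_2)-F((1-\delta)z)\ \ge\ F(z+w)-F(z).$$
The function $F$ is non-negative and concave on the segments from $\mathbf 0$ to $z$ and from $z$ to $\mathbf 1$. So $F((1-\delta)z)$ and $F(z+w)$ are both at least $(1-\delta)F(z)$. Hence $F(o_2)\ge(1-2\delta)F(z)$, and
$$4F(x_k)\ \ge\ V_k-G_k\ \ge\ V_2-G_2\ \ge\ 2(1-2\delta)F(z).\qquad∎$$

## References

[1] N. Buchbinder, M. Feldman, J. Naor and R. Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. *SIAM J. Comput.* 44(5):1384–1402, 2015.

[2] L. Chen, M. Feldman and A. Karbasi. Unconstrained submodular maximization with constant adaptive complexity. *STOC 2019*, 102–113. Theorem numbers refer to arXiv:1811.06603.

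[3] A. Ene, H. L. Nguyễn and A. Vladu. A parallel double greedy algorithm for submodular maximization. arXiv:1812.01591, 2018.

[4] U. Feige, V. S. Mirrokni and J. Vondrák. Maximizing non-monotone submodular functions. *SIAM J. Comput.* 40(4):1133–1153, 2011.

[5] W. Li, P. Liu and J. Vondrák. A polynomial lower bound on adaptive complexity of submodular maximization. *STOC 2020*. arXiv:2002.09130.

[6] X. Pan, S. Jegelka, J. Gonzalez, J. Bradley and M. I. Jordan. Parallel double greedy submodular maximization. *NIPS 2014*, 118–126.
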